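\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hh}{\mathbb H}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Fixed points on tree-like plane continua]{Fixed points for real-analytic maps on tree-like plane continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real-analytic or piecewise linear map of the plane has a fixed point in every tree-like continuum that it carries into itself.
\end{abstract}
\maketitle

\section{Introduction}

This section fixes the terminology, reviews earlier work, and states the result.

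\subsection{Basic notions}
All maps are continuous, and the plane is identified with $\C$. A {\it continuum} is a nonempty compact connected metric space. A plane continuum is {\it nonseparating} if its complement is connected. It is {\it tree-like} if, in addition, its interior is empty. A set $K$ is {\it invariant} under a map $f$ if $f(K)\subset K$, and {\it self-covering} if $f(K)\supset K$.

A continuum with more than one point is {\it indecomposable} if it is not a union of two proper subcontinua. Its proper subcontinua are then nowhere dense. The union of those containing a given point is a {\it composant}. The composants are dense and connected, they partition the continuum, and there are uncountably many of them. See \cite{Na} for these facts.

Let $F$ map an open subset of $\C$ into $\C$. A point is {\it critical} if $F$ is not a local homeomorphism there. We call $F$ {\it tame} if the image of every compact set of critical points can be covered by countably many arcs.

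\begin{exa}
Real-analytic maps, and in particular all polynomial maps of $\R^2$, are tame. Indeed, the zeros of the Jacobian in a closed square have a compact subanalytic image. This image has measure zero by Sard's theorem, so it is a finite union of arcs and points (see \cite{BM}). Piecewise linear maps, branched coverings of any degree, and smooth maps having only folds and cusps are tame as well. A tame map may fold the plane and may collapse curves.
\end{exa}

\subsection{Backgrounds and the main theorem}
Which continua without holes force a map to have a fixed point is the theme of Bing's survey \cite{Bi}. For uniquely arcwise connected continua, Mohler \cite{Mo} found fixed points for homeomorphisms, and Shi and Ye \cite{SY} found orbits of at most two points for countable amenable groups. Invertibility is needed there, by an example of Young \cite{Yo}. Bellamy \cite{Bel} constructed a fixed-point-free map on an abstract tree-like continuum. The central remaining question is the {\it plane fixed point problem}: does every map of a nonseparating plane continuum into itself fix a point? It is open even for tree-like plane continua.

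The answer is positive under various conditions on the continuum; see \cite{Be1,Si,Ha,Mi}. For an unrestricted continuum, the known results assume that the map has a suitable extension to the plane. In 1951, Cartwright and Littlewood \cite{CL} treated orientation-preserving homeomorphisms, and in 1978 Bell \cite{Be2} treated all homeomorphisms. Bell later announced the holomorphic case. In 1999, Akis \cite{Ak} treated smooth maps with nonnegative Jacobian and isolated singularities. Blokh, Fokkink, Mayer, Oversteegen and Tymchatyn \cite{BFMOT} treated all perfect positively oriented maps. For branched coverings of degree $-2$, Blokh and Oversteegen \cite{BO} reduced the question to a fully invariant case, which they left open.

Each of these hypotheses makes the map preserve orientation throughout or reverse it throughout, so none allows a fold. For tree-like continua we remove every condition on orientation and degree.

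\begin{thm}\label{main}
Let $X$ be a tree-like plane continuum and let $F$ be a tame map, defined near $X$, with $F(X)\subset X$. Then $F$ has a fixed point in $X$. In particular, this holds for all real-analytic maps and all piecewise linear maps.
\end{thm}

This does not settle the whole problem. Continua with interior, and maps with no tame extension, are not covered.

A minimal counterexample has exactly one {\it outchannel}, a prime end along which the map moves points away from $X$. This is due to Bell and is proved in \cite{BFMOT}. For a branched covering with a fully invariant continuum, the induced map on prime ends has further fixed points \cite{BO}. With folds there need be no induced map, and sheets of opposite orientation could cancel. We show that the sheets over a suitable disk fall into classes, each of total orientation $-1$. This produces a second fixed prime end in a homological sense, and we show that it cannot coexist with the outchannel. The use of internal composants to study preimages follows \cite{BO}.

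Section 2 collects facts that hold for all maps. Section 3 studies the sheets of a tame map and finds the second prime end. Section 4 proves Theorem \ref{main}.

\section{Preliminaries}

In this section $X$ is a tree-like plane continuum and $f:X\to X$ is a map without fixed points. We discuss composants, outlets, angles and the outchannel. We call $X$ {\it minimal} if it has no proper invariant subcontinuum.

\subsection{Composants}
Every subcontinuum of $X$ is nonseparating, and $X$ is hereditarily unicoherent. We use the latter in the following form: {\it the intersection of any family of pairwise intersecting subcontinua is a continuum.} For a point $a$ and a subcontinuum $B$, let $[a,B]$ be the intersection of all subcontinua that contain $a$ and meet $B$. It is a continuum meeting $B$. We write $[a,b]$ if $B=\{b\}$.

A composant $C$ of an indecomposable plane continuum $\Pi$ is {\it internal} if every plane continuum meeting both $C$ and $\C\setminus\Pi$ meets all composants of $\Pi$. An internal composant contains no point accessible from $\C\setminus\Pi$.

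\begin{thm}[Krasinkiewicz \cite{Kr}]\label{kras}
The union of the internal composants of an indecomposable plane continuum is a dense $G_\delta$ subset of it.
\end{thm}

\begin{lem}\label{self}
Every indecomposable self-covering subcontinuum $\Pi$ of $X$ contains an invariant subcontinuum.
\end{lem}
\begin{proof}
Choose $x\in\Pi$ with $f(x)$ in an internal composant of $\Pi$. Let $(K_t)$ be a continuous increasing family of continua from $\{x\}$ to $\Pi$, and let $s$ be the least parameter with $f(K_s)\supset\Pi$. For $t<s$, the set $f(K_t)\cap\Pi$ is a proper subcontinuum of an internal composant, so $f(K_t)\subset\Pi$. Hence $f(K_s)=\Pi$.

Let $\Pi_1\subset K_s$ be a minimal continuum with $f(\Pi_1)=\Pi$. It is indecomposable, since a decomposition of $\Pi_1$ would map to one of $\Pi$. It is also self-covering. Repeating gives a decreasing sequence with $f(\Pi_{n+1})=\Pi_n$, and its intersection is invariant.
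\end{proof}

\subsection{Outlets}

\begin{defin}
An {\it outlet} of a subcontinuum $Z$ is a subcontinuum $B\subset X$ such that $B\cap Z\ne\emptyset$ and $f(B\cap Z)\subset B\setminus Z$.
\end{defin}

Such a $B$ is also an outlet of each subcontinuum of $Z$ that it meets. It contains no point of $Z\cap f^{-1}(Z)$. The next proof is a chasing argument in the tradition of Ma\'nka \cite{Man} and Ma\'ckowiak \cite{Mac}.

\begin{lem}\label{chase}
Let $A$ be a subcontinuum containing no indecomposable self-covering continuum, and suppose that all proper subcontinua of $A$ have outlets. Let $B_0$ be an outlet of a subcontinuum of $A$ that contains points $a$ and $f(a)$. Then there are an outlet $T$ of $A$ and a point $z\in T\cap A$ with $[a,z]\supset[a,B_0]$.
\end{lem}
\begin{proof}
Suppose not. Call a subcontinuum $B$ a {\it stage} if it meets $A$, misses $a$, is an outlet of $[a,B]$, and $[a,B]\supset[a,B_0]$. Thus $B_0$ is a stage. Write $B<B'$ if $[a,B]\subset[a,B']\setminus B'$. This relation is transitive. We show that each stage, and each increasing sequence of stages, has a strict upper bound. Transfinite induction then gives a strictly increasing $\omega_1$-sequence of closed sets $[a,B]$, which is impossible in $X$.

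\smallskip
\noindent{\bf Step 1.} Let $B$ be a stage, $Z=[a,B]$ and $N=B\cap A$. Since $a\notin N$, there is an outlet $B'$ of $N$. Put $G=B'\cap N$.

Suppose that $z\in G\cap Z$. Then $f(z)\in B$, so $B\cup f(G)$ is a continuum. Its intersection with $A$ is connected and $f(G)$ misses $N$, so $f(G)$ misses $A$. Hence $T=B'\cap(B\cup f(G))$ is an outlet of $A$ with $T\cap A=G$, and $[a,z]\supset Z$. This was excluded, so $G\cap Z=\emptyset$.

As $B'\cap(Z\cup N)$ is connected, $B'$ misses $Z$. Also $[a,B']\subset Z\cup N$, so $[a,B']$ meets $G\subset B$ and contains $Z$. Therefore $B'$ is a stage and $B<B'$.

\smallskip
\noindent{\bf Step 2.} Let $B_1<B_2<\cdots$. Put $Z_k=[a,B_k]$, $E_k=B_k\cap Z_k$, $Z_\infty=\bigcup Z_k$ and $Z=\overline{Z_\infty}$. Let $M_m$ be the smallest continuum containing all $E_j$ with $j\ge m$, and let $L=\bigcap M_m$. Then $Z=Z_m\cup M_m$, so $Z\setminus Z_\infty\subset L$. If a continuum $K$ meets $Z_n$ and $B_k$, then $K\cup Z_n\supset Z_k$. Consequently,
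\begin{equation}\label{tail}
\text{if $K$ meets $Z_n$ and infinitely many $B_k$, then $K\supset M_{n+1}$.}
\end{equation}
It suffices to find an outlet $B$ of $Z$ with $Z_\infty\subset[a,B]\setminus B$.

{\bf Case 1.} Some $f(M_m)$ misses $Z_\infty$. For $k\ge m$, the sets $B_k$ and $f(M_m)$ share $f(E_k)$. Thus
\[
H=\bigcap_{k\ge m}(B_k\cup f(M_m))
\]
is a continuum which meets $Z$ and misses $Z_\infty$. The continuum $H\cap Z\subset M_m$ misses $a$, so it has an outlet. The intersection $B$ of this outlet with $H$ is an outlet of $Z$. The continuum $[a,B]\cup H$ meets every $B_k$ with $k\ge m$. It therefore contains $Z_\infty$, and hence so does $[a,B]$.

{\bf Case 2.} Every $f(M_m)$ meets $Z_\infty$. By \eqref{tail} each of them contains $L$, so $f(L)\supset L$.

Suppose that $L$ meets $Z_n$. Then $L=M_{n+1}$ by \eqref{tail}. If $L$ is a union of two continua, one of them meets infinitely many $E_k$, and it contains $L$ by \eqref{tail}. So $L$ is indecomposable, contrary to the hypothesis. Thus $L$ misses $Z_\infty$, and $L$ has an outlet $B$.

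If $B$ met $Z_n$, then $B\cup M_m\supset M_{n+1}$ for every $m$, so $B\cup L\supset M_{n+1}$. Then $B$ would contain all $E_j$ with $j>n$, and hence $L$. This is impossible since $f(L)$ meets $L$. So $B$ misses $Z_\infty$ and is an outlet of $Z$. Finally, $[a,B]\cup M_m\supset Z_\infty$ for every $m$, which gives $[a,B]\supset Z_\infty$.
\end{proof}

\begin{prop}\label{min}
If $X$ is minimal, then $X$ is indecomposable and $f(X)=X$. Every proper subcontinuum has an outlet and has a proper image. In particular, $f$ maps composants into composants.
\end{prop}
\begin{proof}
We claim that a subcontinuum containing no indecomposable self-covering continuum has an outlet. Suppose $B$ is an outlet of the intersection of a decreasing chain $(A_\lambda)$. By compactness, $B\cup f(B\cap A_\lambda)$ is an outlet of $A_\lambda$ for some $\lambda$. So if the claim fails, there is a minimal counterexample $A$.

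The set $P=A\cap f(A)$ is nonempty, for otherwise $X$ is an outlet of $A$. If $P\ne A$ and $B$ is an outlet of $P$, then $B\cap f(A)$ is an outlet of $A$. Hence $A$ is self-covering, and so it is a union of two proper subcontinua. A common point of these has a preimage $a$ in one of them, and that one has an outlet. Lemma \ref{chase} now gives a contradiction.

By Lemma \ref{self}, the claim applies to all proper subcontinua. It would apply to $X$ if $X$ were decomposable, but $X$ has no outlet. Since $f(X)$ is invariant, it equals $X$. Finally, a minimal continuum mapped onto $X$ is indecomposable and self-covering, so it is $X$ by Lemma \ref{self}.
\end{proof}

\subsection{Angles and access points}
Angles are measured in full turns. A {\it branch} of an argument is a continuous real determination of it. For an oriented arc $I$ and $z\notin I$, let $\angle(I,z)$ be the increment of $\arg(w-z)$ as $w$ runs along $I$.

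Let $W=\C\setminus X$, and let $\Phi$ be a Riemann map from the exterior of the unit disk onto $W$, fixing $\infty$. Then $\varphi(\zeta)=\Phi(e^{2\pi i\bar\zeta})$ is a universal covering of $W$ by the upper half-plane $\Hh$. For $\xi\in\R$, let $\rho_\xi$ be the closure of the ray $\{\varphi(\xi+it):t>0\}$. We call $p\in\R$ an {\it access point} if $\rho_p\cap X$ is a single point $x_p$, and we say that $p$ {\it lands} at $x_p$.

We use the following standard facts (see \cite{Po}). Paths in $W$ near $X$ with small diameter have lifts with small diameter. A path in $W$ converging to $x\in X$ lifts to a path converging to an access point that lands at $x$. Access points are dense in $\R$. Each access point $p$ is a limit, from either side, of access points whose landing points differ from $x_p$ and tend to it.

A {\it crosscut} is an open arc $Q\subset W$ with two distinct endpoints in $X$. A lift of $Q$ joins access points $q<q'<q+1$, called its {\it ends}. We say that $Q$ {\it surrounds} the numbers in $(q,q')+\Z$. It surrounds another crosscut if it surrounds all the numbers that one does. If two disjoint crosscuts surround a common number, then one surrounds the other. Each point of $\rho_\xi\cap X$ is a limit of crosscuts surrounding $\xi$. The {\it gaps} of an arc $I$ with endpoints in $X$ are the components of $I\setminus X$. They are crosscuts.

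Let $\alpha(\zeta,y)$ be a branch of $\arg(\varphi(\zeta)-y)$ on $\Hh\times X$, so that $\alpha(\zeta+1,y)=\alpha(\zeta,y)+1$. For an access point $p$ and $y\ne x_p$, define $\alpha(p,y)$ as the limit along the ray. By Lindel\"of's theorem, every landing path gives the same limit. The function
\[
a_{y,y'}=\alpha(\cdot,y)-\alpha(\cdot,y')
\]
descends to $W$ and tends to $0$ at $\infty$. We also evaluate it at access points. If $y$ and $y'$ lie in a subcontinuum $K$, it extends continuously to $\C\setminus K$.

If $z\in\rho_\xi\cap X$, there is a branch $b$ of $\arg(\cdot-z)$ on $\C\setminus\rho_\xi$ with
\begin{equation}\label{strip}
\alpha(\zeta,z)=b(\varphi(\zeta))+\fl{\operatorname{Re}\zeta-\xi}.
\end{equation}
Indeed, both sides are branches of the same argument on each vertical strip. The formula extends to access points landing off $\rho_\xi$. When $\xi=p$ is an access point, one obtains $b(w)-\frac12$ by continuing $\arg(\varphi(p+it)-w)$ from $t=\infty$ to $t=0$, as comparison near $\infty$ shows. Therefore
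\begin{equation}\label{sym}
\alpha(q,x_p)=\alpha(p,x_q)+\fl{q-p}+\tfrac12\qquad(x_p\ne x_q).
\end{equation}

Let $I$ be an arc from $y\in X$ to $y'\in X$, and let $r$ land off $I$. Then
\begin{equation}\label{gap}
\alpha(r,y')-\alpha(r,y)-\angle(I,x_r)=\sum_G\pm1,
\end{equation}
where $G$ runs over the gaps of $I$ surrounding $r$. A gap traversed from its smaller end to its larger end contributes $-1$. For a single gap this follows from \eqref{sym}. In general the left side, taken over initial subarcs, is a continuous integer-valued function on $I\cap X$, so its increment is the sum of its jumps.

\begin{lem}\label{piece}
Let $V$ be an open disk meeting $X$, and let $z,z'\in X\setminus V$. Suppose that a branch $\beta$ of $\arg\frac{w-z}{w-z'}$ on $V$ satisfies $a_{z,z'}(q)=\beta(x_q)$ for all $q$ landing in $V$. Then $z$ and $z'$ lie in one component of $X\setminus V$.
\end{lem}
\begin{proof}
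Each component of $V\cap W$ contains a path converging to a point of $V\cap X$. So $a_{z,z'}$ and $\beta$ agree on $V\cap W$, and together they form a branch on $W\cup V$. Hence no Jordan curve in $W\cup V$ separates $z$ from $z'$.
\end{proof}

\subsection{The outchannel}
From now on $X$ is minimal. As $X$ is nonseparating, $\arg(x-f(x))$ has a branch $\Theta$ on $X$. For an access point $p$ put
\[
v(p)=\alpha(p,f(x_p))-\Theta(x_p)\in\Z.
\]
Then $v(p+1)=v(p)+1$. The jumps of $v$ correspond, up to sign, to Bell's variation. The next statement is a form of the unique outchannel theorem of \cite{BFMOT}. We prove it in the form that we need.

\begin{prop}\label{out}
There is $\omega\in\R$, not an access point, such that $v(p)=\fl{p-\omega}$ for every access point $p$. Every open set meeting $X$ contains crosscuts surrounding $\omega$.
\end{prop}
\begin{proof}
Join $\varphi(\zeta)$ by a segment to a nearest point of $X$, and lift the segment at $\zeta$. Call the resulting access point $p$ a {\it foot} of $\zeta$. The integer $v(p)$ depends continuously on the pair $(\zeta,x_p)$. So the points having a foot with $v<0$, and those having a foot with $v\ge0$, form two closed sets covering $\Hh$. Let $\Gamma$ be their intersection.

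In each strip $\varepsilon\le\operatorname{Im}\zeta\le1$, the set $\Gamma$ is compact and separates the two ends of the strip. It therefore contains a continuum joining the two boundary lines. Apply K\"onig's lemma to the dyadic Whitney squares below height $1$ that meet $\Gamma$. We get points $\zeta_n\in\Gamma$ with $\operatorname{Im}\zeta_n\to0$ and with bounded consecutive hyperbolic distances. Join them by hyperbolic segments to form a path $\gamma$, and extend $\gamma$ vertically back to $\infty$. By Koebe's theorem, the images of these segments have diameters tending to $0$. Let $p_n^\pm$ be feet of $\zeta_n$ with $v(p_n^-)<0\le v(p_n^+)$.

The limit set $\Pi$ of $\varphi\circ\gamma$ is a subcontinuum of $X$. Let $\varphi(\zeta_n)\to x$ along a subsequence, and suppose that $f(x)\notin\Pi$. A tail of $\varphi\circ\gamma$ then misses a disk about $f(x)$. So $a_{y,y'}\to0$ uniformly on that tail as $y,y'\to f(x)$. This forces $v(p_n^-)=v(p_n^+)$ far along the subsequence, a contradiction. Thus $\Pi$ is invariant, and $\Pi=X$.

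Next, $\gamma$ converges to some $\omega\in\R$. Otherwise, for some access point $q$, it would meet the vertical lines over $q+\Z$ at arbitrarily small heights. Both feet of a neighbouring $\zeta_n$ would then have the value $v(q+j)$ for the same $j$.

Let $p\in(\omega,\omega+1)$ be an access point. Choose access points $\omega<q<p<q'<\omega+1$ with $x_q,x_{q'}\ne x_p$. Let $\Delta$ be a very small closed disk about $x_p$. Let $\zeta$ and $\zeta'$ be the first points of $\gamma$ and of the vertical line over $p$, coming from $\infty$, whose images lie in $\Delta$. Let $\sigma$ be the chord from $\varphi(\zeta)$ to $\varphi(\zeta')$, and put
\[
\chi(y)=\alpha(\zeta',y)-\alpha(\zeta,y)-\angle(\sigma,y)\qquad(y\in X\setminus\Delta).
\]
By \eqref{strip}, $\chi(x_q)=1$ and $\chi(x_{q'})=0$. The endpoints of $\sigma$ can be joined by an arc in the unbounded component of $W\setminus\Delta$. So $\chi$ differs by a constant from the winding number of a Jordan curve, and it takes only the values $0$ and $1$.

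Take $\zeta_n$ next to $\zeta$ on $\gamma$, and evaluate $\chi$ at $f(x_{p_n^\pm})$. For small $\Delta$ this gives $v(p)-v(p_n^\pm)\in\{0,1\}$. Hence $0\le v(p_n^+)\le v(p)\le v(p_n^-)+1\le0$.

Thus $v(p)=\fl{p-\omega}$ for $p\notin\omega+\Z$. If neither $p_n^-$ nor $p_n^+$ is in $\omega+\Z$, the two segments at $\varphi(\zeta_n)$ therefore form a crosscut surrounding $\omega$. Such a crosscut meets $\rho_\omega$. Since $\Pi=X$, it follows that $\omega$ is not an access point and that these crosscuts accumulate at every point of $X$.
\end{proof}

\begin{cor}\label{bank}
Let $p,p'\in(\omega,\omega+1)$ land in a proper subcontinuum $K$. Then $\alpha(p,\cdot)-\alpha(p',\cdot)=a_{x_p,x_{p'}}$ on $X\setminus K$, and every access point between $p$ and $p'$ lands in $K$.
\end{cor}
\begin{proof}
The set $X\setminus K$ contains a composant, so it is connected, and the difference of the two sides is constant on it. By \eqref{sym}, its value at $x_r\notin K$ is $\fl{p-r}-\fl{p'-r}$. By Proposition \ref{out} there are such $r$ arbitrarily near $\omega$. So the constant is $0$, and both assertions follow.
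\end{proof}

\section{Sheets and prime ends}

In this section $X$ is minimal and the fixed-point-free map $f$ is the restriction of a tame map $F$. We describe the sheets of $F$ over small disks and use them to find a second distinguished prime end.

\subsection{Good disks}
An open disk $V$ meeting $X$ is {\it good} if there is a simply connected open set $N\supset X$ such that $N\cap F^{-1}(V)$ is a disjoint union of open sets $V_1,\dots,V_k$ with the following properties:
\begin{enumerate}
\item $F$ maps $V_i$ homeomorphically onto $V$, and maps $V_i\cap X$ onto $V\cap X$;
\item $\overline V\cap\overline{V_i}=\emptyset$, and a branch $b_i$ of $\arg(w-z)$ on $V\times V_i$ satisfies $\Theta(z)=b_i(f(z),z)+\frac12$ for $z\in V_i\cap X$.
\end{enumerate}
A smaller disk meeting $X$ is again good. Thus we may always shrink $V$ so that $V$ and all $V_i$ avoid a given closed set whose intersection with $X$ is nowhere dense in $X$.

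\begin{lem}\label{good}
Every open set meeting $X$ contains a good disk.
\end{lem}
\begin{proof}
An arc meets the indecomposable continuum $X$ in a nowhere dense subset of $X$. By Baire's theorem, the given open set contains a point of $X$ none of whose preimages in $X$ is critical. These preimages are finite in number. So for a small disk $V$ about that point, $f^{-1}(V)$ is covered by disjoint open sets $V_i$ mapped homeomorphically onto $V$.

Each $F(V_i\cap X)$ is closed in $V\cap X$. If it is a proper subset, shrink $V$ to miss it and discard $V_i$. After finitely many steps (1) holds, and some sheet remains because $f$ is onto. Now fix $y\in V\cap X$, and choose a Jordan domain $N\supset X$ with $\overline N\cap F^{-1}(y)\subset X$. A small enough disk about $y$ is good.
\end{proof}

Fix a good disk $V$. Let $s_i=\pm1$ be the orientation sign of $F|V_i$. For a point $w$ or a set $Q$ in $V$, write $w_i$ or $Q_i$ for its preimage in $V_i$. Likewise, an access point $q$ landing in $V$ determines an access point $q_i$, modulo $\Z$, landing in $V_i$.

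Consider $\arg(w-F(z))-\sum s_i\arg(w_i-z)$ on $\{(w,z)\in V\times N:F(z)\ne w\}$. It has no increment as $z$ circles any $w_i$, so it has a branch $h(w,z)$. Since $X$ is connected, for $z,z'\in X$ and $w\in V\cap W$ we have
\begin{equation}\label{pull}
a_{f(z),f(z')}(w)=\sum_i s_i\,a_{z,z'}(w_i)+h(w,z)-h(w,z').
\end{equation}
Taking limits gives the same identity at access points landing in $V\setminus\{f(z),f(z')\}$.

\subsection{Clean arcs}
If a crosscut $Q\subset V$ surrounds $\omega$, choose its ends so that $\omega$ lies between them. We call these ends {\it $\omega$-ends}.

\begin{lem}\label{flip}
{\rm(a)} For a crosscut $Q\subset V$, the crosscut $Q_i$ surrounds $\omega$ if and only if $Q$ surrounds $Q_i$.

{\rm(b)} Every $\omega$-end $q$ satisfies $\alpha(q,x_{q_i})=b_i(x_q,x_{q_i})$ for all $i$.
\end{lem}
\begin{proof}
(a) Let $q<q'$ be the ends of $Q$ and $p<p'$ those of $Q_i$. For $y\in V\cap X$ put
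\[
u(y)=\alpha(p,y)-b_i(y,x_p)-\tfrac12=\alpha(p',y)-b_i(y,x_{p'})-\tfrac12.
\]
Then $u(f(x_{p'}))-u(f(x_p))=v(p')-v(p)$, which is $1$ if $Q_i$ surrounds $\omega$ and $0$ otherwise. By \eqref{gap}, $u(x_q)-u(x_{q'})$ is $1$ if $Q$ surrounds $Q_i$ and $0$ otherwise. This proves (a). It also shows that, when these conditions hold, the smaller end of $Q_i$ corresponds to the larger end of $Q$.

(b) By the preceding paragraph, no integer translate of $q_i$ lies between $q$ and $\omega$. So $\fl{q-q_i}=\fl{\omega-q_i}$, and \eqref{sym} gives
\[
\alpha(q,x_{q_i})=\Theta(x_{q_i})+\fl{q_i-\omega}+\fl{\omega-q_i}+\tfrac12=\Theta(x_{q_i})-\tfrac12.\qedhere
\]
\end{proof}

Let $q,q'$ be $\omega$-ends, and let $I\subset V$ be an arc, possibly degenerate, from $x_q$ to $x_{q'}$. The function
\[
\chi_I(z)=\alpha(q',z)-\alpha(q,z)-\angle(I,z)
\]
is locally constant on $X\setminus I$. Call $I$ {\it clean} if none of its gaps surrounds both $\omega$ and one of $q,q'$.

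On any such arc the offending gaps have diameters bounded below, so there are finitely many. Removing them splits the arc into clean arcs. Indeed, a gap surrounding an end of an offending gap surrounds that gap, and so is itself offending.

\begin{lem}\label{clean}
If $I$ is clean, then $\chi_I=0$ on $f^{-1}(I)$.
\end{lem}
\begin{proof}
Suppose a gap $G_i$ of $I_i$ surrounds $q$. Then it surrounds the crosscut in $V$ of which $q$ is an $\omega$-end, and hence $\omega$. By Lemma \ref{flip}(a), the gap $G$ of $I$ surrounds $G_i$. So $G$ surrounds $q$ and $\omega$, a contradiction.

By \eqref{gap} and Lemma \ref{flip}(b), we now have $\alpha(q,z)=b_i(x_q,z)$ for all $z\in I_i\cap X$. The same holds for $q'$. Since $\angle(I,z)=b_i(x_{q'},z)-b_i(x_q,z)$, the lemma follows.
\end{proof}

\begin{cor}\label{trap}
Let $O$ be a simply connected open subset of a good disk. Let $T$ be a subcontinuum that misses $O$ and meets $f(T)$, and let $z\in T$. Then there is a branch $\beta$ of $\arg(\cdot-z)$ on $O$ such that $\alpha(q,z)=\beta(x_q)$ for all $\omega$-ends $q$ of crosscuts in $O$.
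\end{cor}
\begin{proof}
Join two such landing points by an arc in $O$ and split it into clean arcs. Across a removed gap $G$, the change of $\alpha(\cdot,z)$ is $\angle(G,z)$. So it suffices to show that $\chi_I(z)=0$ for a clean arc $I\subset O$.

Suppose not, and let $P$ be the component containing $T$ of the closed set $\{\chi_I\ne0\}\cup(I\cap X)$. By Lemma \ref{clean}, $P$ misses the nonempty set $f^{-1}(I)$. Thus $f(P)$ is a continuum missing $I$ and meeting $T$. Hence $\chi_I\ne0$ on $f(P)$, and $f(P)\subset P$. This contradicts the minimality of $X$.
\end{proof}

\subsection{Classes of sheets}
Fix a countable base of nonempty open subsets of $X$. For indices $i,j$ and a basic set $U$, consider the points $y\in V\cap X$ for which $y_i$ and $y_j$ lie in one component of $X\setminus f^{-1}(U)$. They form a closed subset of $V\cap X$. By Proposition \ref{min}, $y$ belongs to one of these sets exactly when $y_i$ and $y_j$ lie in the same composant. Shrink $V$ so that each pair $i,j$ satisfies one of the following:
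\begin{enumerate}
\item for some basic set $U_{ij}$ and every $y\in V\cap X$, the points $y_i,y_j$ lie in one component $K_{ij}(y)$ of $X\setminus f^{-1}(U_{ij})$;
\item the points $y_i,y_j$ lie in different composants for all $y$ outside a meager set.
\end{enumerate}
Write $i\sim j$ in the first case. By Baire's theorem this is an equivalence relation. For a class $c$ put $e(c)=\sum_{i\in c}s_i$.

\begin{prop}\label{class}
Every class has $e(c)=-1$. Moreover, there are an internal composant $D$ and distinct internal composants $C_c$, one for each class, with this property: for every $g\in D\cap V$, each $g_i$ lies in some $C_c$, and the indices with $g_i\in C_c$ form exactly one class.
\end{prop}
\begin{proof}
Let $Q$ be a crosscut with ends $q<\omega<q'$, and let it shrink to a point of $V$. Apply \eqref{pull} with $w\in Q$, $z=x_{q'}$ and $z'=x_q$. The left side is $v(q')-v(q)+o(1)=1+o(1)$, and the difference of the $h$-terms is $o(1)$. By \eqref{gap}, $a_{z,z'}(w_i)$ is $-1+o(1)$ if $Q$ surrounds $Q_i$, and is $o(1)$ otherwise. By Lemma \ref{flip}(a), for small $Q$ we obtain
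\begin{equation}\label{minus}
\sum_{Q_i\text{ surrounds }\omega}s_i=-1.
\end{equation}

This sum runs over whole classes. To see this, let $i\sim j$, and fix a crosscut with ends $r<\omega<r'$ landing in $f^{-1}(U_{ij})$. The points $r'$ and $r+1$ cut $(\omega,\omega+1)$ into three intervals. By Corollary \ref{bank}, corresponding ends of $Q_i$ and $Q_j$ lie in the same interval, modulo $\Z$. A small crosscut surrounds $\omega$ exactly when it has one end in each outer interval. So $Q_i$ surrounds $\omega$ if and only if $Q_j$ does. In particular, some class has $e\ne0$.

By Theorem \ref{kras} and Baire's theorem, choose $g^0\in V\cap X$ such that $g^0$ and all $g^0_i$ lie in internal composants, with different classes in different composants. Let $D$ contain $g^0$, and let $C_c$ contain the points $g_i^0$ with $i\in c$. Then $f(C_c)\subset D$.

Let $g\in D\cap V$, and let $S\subset D$ be a continuum containing $g^0$ and $g$. Take the preimage of $S$ under $F$ within a compact neighbourhood of $X$, and let $L$ be a component of it that meets $C_c$. As $f$ is onto, some composant is mapped outside $D$, and $L$ misses that composant. Since $C_c$ is internal, $L\subset C_c$.

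There is a small open neighbourhood of $L$ whose boundary misses $F^{-1}(S)$ and whose only preimages of $g^0$ and $g$ are those in $L$. The Brouwer degree of $F$ on this neighbourhood is constant over $S$. Summing over $L$, we get
\begin{equation}\label{deg}
\sum_{g_i\in C_c}s_i=e(c).
\end{equation}

Call a class {\it essential} if $e\ne0$. Over $g$, every class lies in a single composant. By \eqref{deg}, each $C_c$ with $c$ essential contains an essential class over $g$. By counting, it contains exactly one, and the remaining $C_c$ contain none.

Now fix an essential class $c_0$ and any class $c$. Since $C_c$ is dense, we can choose $g$ so that $c_0$ lies in $C_c$ over $g$. Then $c$ is essential, and $e(c)=e(c_0)$ by \eqref{deg}. So all classes are essential, which proves the second assertion. Their common value $e$ is $-1$ by \eqref{minus}.
\end{proof}

\subsection{A second fixed prime end}
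If $p$ lands in some $V_i$, the image of the tail of its ray determines an access point $p^*$, modulo $\Z$, landing at $f(x_p)$. Fix one such $p_0$ and a choice of $p_0^*$. For $q$ landing in $V$ and $\xi\in\R$, define
\[
m(q,\xi)=\fl{q-p_0^*}+\sum_i s_i\big(\fl{q_i-\xi}-\fl{q_i-p_0}\big).
\]
This does not depend on the choices of the $q_i$. The function $m(\cdot,\xi)$ takes the place of the image of the prime end $\xi$.

\begin{prop}\label{second}
There is $\xi\in(\omega,\omega+1)$ such that
\[
\delta(q,\xi)=m(q,\xi)-\fl{q-\xi}
\]
has the same value for all $q$ landing in $V$ outside a finite set.
\end{prop}
\begin{proof}
Let $p$ land in some $V_j$. For $g\in V\cap X$ different from $f(x_p)$ and $f(x_{p_0})$, put
\begin{align*}
\Lambda(g)={}&\alpha(p^*,g)-\alpha(p_0^*,g)-\sum_i s_i\big(\alpha(p,g_i)-\alpha(p_0,g_i)\big)\\
&-h(g,x_p)+h(g,x_{p_0}).
\end{align*}
We claim that $\Lambda$ is constant. Let $g,g'\in D\cap V$. By Proposition \ref{class}, the sum $\sum s_i a_{g_i,g_i'}$ can be regrouped as an integer combination of functions $a_{y,y'}$ with $y,y'$ in the same $C_c$. It therefore extends continuously to the complement of finitely many continua contained in $\bigcup C_c\subset f^{-1}(D)$. With this extension,
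\[
u(z)=a_{g,g'}(f(z))-\Big(\sum_i s_i a_{g_i,g_i'}\Big)(z)-h(g,z)+h(g',z)
\]
is continuous and integer-valued on $X\setminus f^{-1}(D)$. That set contains a composant, so it is connected. It contains $x_p$ and $x_{p_0}$, because their images are accessible. Hence $\Lambda(g)-\Lambda(g')=u(x_p)-u(x_{p_0})=0$. The claim follows, since $D$ is dense and $\Lambda$ is continuous.

By \eqref{sym} and \eqref{pull}, $\Lambda(x_q)=m(q,p)-\fl{q-p^*}$. Hence
\begin{equation}\label{mono}
0\le m(q',p)-m(q,p)\le1\qquad(q\le q'\le q+1),
\end{equation}
provided $q$ and $q'$ land in $V\setminus\{f(x_p),f(x_{p_0})\}$.

Call $q$ {\it regular} for $\xi$ if it lands in $V\setminus\{f(x_{p_0})\}$ and $\xi$ is not congruent modulo $\Z$ to $q$ or to any $q_i$. For given $\xi$, this excludes only finitely many landing points. If $q$ is regular for $\xi$, then $\delta(q,\cdot)$ is constant near $\xi$.

Let $q,q'$ be regular for $\xi$. The functions $m(q,\cdot)$ and $m(q',\cdot)$ are constant between consecutive integer translates of the numbers $q_i,q_i'$. Each such interval contains, near its endpoints, access points $p$ to which \eqref{mono} applies. So \eqref{mono} holds with $\xi$ in place of $p$. As $\delta$ has period $1$ in $q$, we conclude that $|\delta(q,\xi)-\delta(q',\xi)|\le1$.

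Fix $q^0$ regular for $\omega$, and put $l=\delta(q^0,\omega)+1$. Let $\Omega^+$ be the set of $\xi$ with $\delta(q,\xi)>l$ for some $q$ regular for $\xi$. Define $\Omega^-$ likewise with $\delta(q,\xi)<l$. These sets are open and disjoint, and $\omega\in\Omega^-$. By Proposition \ref{class},
\[
\delta(q^0,\omega+1)-\delta(q^0,\omega)=1-\sum_i s_i\ge2.
\]
So $\omega+1\in\Omega^+$. Some $\xi\in(\omega,\omega+1)$ lies in neither set, and it has the required property.
\end{proof}

\section{Proof of the main theorem}

In this section we prove Theorem \ref{main}. Suppose that $f=F|X$ has no fixed point. Subcontinua of $X$ are tree-like, so by Zorn's lemma we may assume that $X$ is minimal. Take $\omega$, $V$, the classes and $\xi$ as in Sections 2 and 3. Shrink $V$ so that $\delta(q,\xi)$ is constant for all $q$ landing in $V$, so that $\overline V$ misses $\rho_{p_0^*}$, and so that each $\overline{V_i}$ misses $\rho_{p_0}$. There are two cases.

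\medskip
\noindent{\bf Case 1.} $\rho_\xi\supset X$.

Let $G\subset V$ be a small crosscut with ends $q<\xi<q'$. Then $G$ does not surround $p_0^*$, and no $G_i$ surrounds $p_0$. Choose $q_i,q_i'$ to be the ends of one lift of $G_i$. The equality $\delta(q,\xi)=\delta(q',\xi)$ becomes
\[
\sum_i s_i\big(\fl{q_i'-\xi}-\fl{q_i-\xi}\big)=1.
\]
Thus {\it some $G_i$ surrounds $\xi$.}

Fix a crosscut $Q\subset V$ surrounding $\xi$ whose ends lie in $(\omega,\omega+1)$. Prolong $\overline Q$ at both endpoints by very short arcs, so as to reach landing points of $\omega$-ends of very small crosscuts. Split the resulting arc into clean arcs. Let $I$ be the one containing $Q$, and now let $q,q'$ denote its $\omega$-ends. We may assume that $q$ and $q'$ are as close to $\omega$ as we wish, and that all gaps of $I$ other than $Q$ are as small as we wish.

We find an access point $r$ such that $\chi_I(x_r)=0$ and $Q$ is the only gap of $I$ surrounding $r$. In both subcases $r$ is an end of a small crosscut $G_i\subset V_i$ surrounding $\xi$. Such a $G_i$ is surrounded by $Q$. Moreover, a gap of $I$ surrounds $r$ exactly when it surrounds $G_i$, and then it surrounds $\xi$.

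{\bf Subcase 1.1.} No gap of $I$ other than $Q$ surrounds $\xi$. Take a small crosscut $G$ surrounding $\xi$ very near an endpoint of $Q$, and take $G_i$ surrounding $\xi$. Then $x_r$ is near $f^{-1}(I)$, so $\chi_I(x_r)=0$ by Lemma \ref{clean} and local constancy.

{\bf Subcase 1.2.} Other gaps of $I$ surround $\xi$. They are nested; let $G$ be the outermost of them, and take $G_i$ surrounding $\xi$. Then $\chi_I(x_r)=0$ by Lemma \ref{clean}. Since $Q$ surrounds $G_i$, the latter does not surround $\omega$. By Lemma \ref{flip}(a), $G$ does not surround $G_i$. Hence no gap other than $Q$ does.

\smallskip
As $r$ lies between the ends of $Q$, and $q,q'$ are near $\omega$, we have $\fl{q-r}=\fl{q'-r}$. So \eqref{sym} and \eqref{gap} give
\[
\chi_I(x_r)=\alpha(r,x_{q'})-\alpha(r,x_q)-\angle(I,x_r)=\pm1,
\]
a contradiction.

\medskip
\noindent{\bf Case 2.} $\rho_\xi\cap X$ is a proper subcontinuum.

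Fix $z_0\in\rho_\xi\cap X$. By Lemma \ref{good} and Proposition \ref{min}, we can shrink $V$ so that:
\begin{enumerate}
\item $V$ and all $V_i$ miss $\rho_\xi\cup\{f(z_0)\}$;
\item each $V_i$ lies in a good disk;
\item $z_0\notin K_{ij}(y)$ whenever $i\sim j$ and $y\in V\cap X$.
\end{enumerate}
For (3), make $V$ miss the image of the component of $X\setminus f^{-1}(U_{ij})$ containing $z_0$, if there is one.

\smallskip
\noindent{\bf Step 1.} {\it The points $z_0$ and $f(z_0)$ lie in one component $Y$ of $X\setminus V$.}

Apply \eqref{pull} with $z=z_0$ and $z'=x_{p_0}$, and use \eqref{strip} for the rays $\rho_\xi$, $\rho_{p_0}$ and $\rho_{p_0^*}$. For $q$ landing in $V$ we get
\[
\alpha(q,f(z_0))=m(q,\xi)+\beta_1(x_q),\qquad \alpha(q,z_0)=\fl{q-\xi}+\beta_0(x_q),
\]
where $\beta_1$ and $\beta_0$ are branches on $V$ of $\arg(\cdot-f(z_0))$ and $\arg(\cdot-z_0)$. Since $\delta(q,\xi)$ is constant, Lemma \ref{piece} applies.

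\smallskip
\noindent{\bf Step 2.} {\it There are a continuum $T$, a point $z$ with $z,f(z)\in T$, and a point $y\in[z_0,z]\cap V$, such that $[z_0,z]\ne X$ and $T$ misses $y$ and all $K_{ij}(y)$.}

Let $C$ be the composant of $z_0$. By Proposition \ref{min}, $Y\cup f(Y)$ has an outlet $B_0$. It misses $Y$, so $[z_0,B_0]$ contains a point $y\in V$. Let $A_0\subset C$ be a continuum containing $Y\cup f(Y)$ and those $K_{ij}(y)$ that meet $C$. Put $A=A_0\cup f(A_0)\subset C$.

By Lemmas \ref{self} and \ref{chase}, there are an outlet $T$ of $A$ and a point $z\in T\cap A$ with $y\in[z_0,z]$. The outlet contains $f(z)$ and misses $A_0$. It is therefore contained in $C$, and it misses the remaining $K_{ij}(y)$ too.

\smallskip
\noindent{\bf Step 3.} Let $O\subset V$ be a small disk about $y$ such that $T$ misses $O$ and all $O_i$. Write $a=a_{z,z_0}$; this function is continuous off $[z_0,z]$. Apply Corollary \ref{trap} to $z$, and \eqref{strip} to $z_0$. On $O\cup\bigcup O_i$ we obtain a branch $\beta$ of $\arg\frac{w-z}{w-z_0}$ that agrees with $a$ at the $\omega$-ends of all small crosscuts there. Their landing points are dense, so
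\begin{equation}\label{equal}
a=\beta\quad\text{on }\Big(X\cap\big(O\cup\textstyle\bigcup O_i\big)\Big)\setminus[z_0,z].
\end{equation}
For $q$ landing in $O\cup\bigcup O_i$, put $n(q)=a(q)-\beta(x_q)\in\Z$. By \eqref{equal}, if $q$ lands in $O$ outside $[z_0,z]\cup f([z_0,z])$, then $n(q)$ and all $n(q_i)$ vanish. Such $q$ exist. We now prove three statements for all $q$ landing in $O$.

\smallskip
(i) $n(q)=\sum_i s_i\,n(q_i)$.

We have $a_{f(z),f(z_0)}=a+a_{f(z),z}+a_{z_0,f(z_0)}$. The last two terms extend continuously over $O$, because $T$ and $Y$ miss $O$. By \eqref{pull}, $n(q)-\sum s_i n(q_i)$ is the value at $x_q$ of a continuous integer-valued function on $O$. This function vanishes somewhere, and hence everywhere.

\smallskip
(ii) {\it If $O$ is small enough, then $n(q_i)=n(q_j)$ for $i\sim j$.}

Choose a Jordan domain $J\supset K_{ij}(y)$ whose closure misses $z$ and $z_0$. For small $O$, it contains $O_i$, $O_j$ and all $K_{ij}(w)$ with $w\in O\cap X$. For $w\in O$, let $\kappa_w$ be the branch of $u\mapsto\arg\frac{u-w_i}{u-w_j}$ outside $\overline J$ that tends to $0$ at $\infty$. It depends continuously on $w$. Corollary \ref{bank} gives
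\[
a(q_i)-a(q_j)=\kappa_{x_q}(z)-\kappa_{x_q}(z_0).
\]
So $n(q_i)-n(q_j)$ is again the value of a continuous integer-valued function on $O$ that vanishes somewhere.

\smallskip
(iii) $|n(q)-n(q_i)|\le1$ for all $i$.

Take small closed disks $\Delta,\Delta'$ about $x_q,x_{q_i}$. A fixed crosscut with ends $q$ and $q_i$, modulo $\Z$, contains an arc $\sigma_1$ from $\Delta$ to $\Delta'$ that meets the disks only at its endpoints. If the disks are small, $a-\beta$ has the values $n(q)$ and $n(q_i)$ at these endpoints.

A composant other than $C$ contains a continuum meeting the interiors of both disks. Close to this continuum there is a second arc $\sigma_2$ from $\Delta$ to $\Delta'$, also meeting the disks only at its endpoints, which misses $\sigma_1\cup[z_0,z]$. By \eqref{equal} and local constancy, we may assume that $a=\beta$ at its endpoints.

Two chords complete $\sigma_1\cup\sigma_2$ to a Jordan curve. Compute the increment of $\arg\frac{w-z}{w-z_0}$ along it, using $a$ on the arcs and $\beta$ on the chords. The result is $\pm(n(q)-n(q_i))$. This is a difference of two winding numbers of one Jordan curve, which proves (iii).

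\smallskip
Every subcontinuum containing $z_0$ and $z$ contains $y\in O$. So Lemma \ref{piece} gives $q$ landing in $O$ with $n(q)\ne0$. By (i), (ii) and Proposition \ref{class},
\[
n(q)=-\sum_c n(q_{i(c)}),
\]
where $i(c)$ is any index in the class $c$. Hence some $n(q_i)$ is nonzero and has the sign opposite to that of $n(q)$. This contradicts (iii).

Both cases are impossible, and Theorem \ref{main} is proved. \qed

\medskip
We close by noting that tameness entered only through Lemma \ref{good}. The proof therefore also restricts any tree-like counterexample to the plane fixed point problem. If $X$ is a minimal invariant continuum of such an example, then for every continuous extension of the map to the plane, the images of the critical points in $X$ cover a nonempty relatively open subset of $X$.

\begin{thebibliography}{99}

\bibitem{Ak} V. N. Akis, {\it On the plane fixed point problem}, Topology Proc. 24 (1999), 15--31.

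\bibitem{Be1} H. Bell, {\it On fixed point properties of plane continua}, Trans. Amer. Math. Soc. 128 (1967), 539--548.

\bibitem{Be2} H. Bell, {\it A fixed point theorem for plane homeomorphisms}, Fund. Math. 100 (1978), 119--128.

\bibitem{Bel} D. P. Bellamy, {\it A tree-like continuum without the fixed-point property}, Houston J. Math. 6 (1980), 1--13.

\bibitem{BM} E. Bierstone and P. D. Milman, {\it Semianalytic and subanalytic sets}, Publ. Math. IH\'ES 67 (1988), 5--42.

\bibitem{Bi} R. H. Bing, {\it The elusive fixed point property}, Amer. Math. Monthly 76 (1969), 119--132.

\bibitem{BFMOT} A. M. Blokh, R. J. Fokkink, J. C. Mayer, L. G. Oversteegen and E. D. Tymchatyn, {\it Fixed point theorems for plane continua with applications}, Mem. Amer. Math. Soc. 224 (2013), no. 1053.

\bibitem{BO} A. Blokh and L. Oversteegen, {\it A fixed point theorem for branched covering maps of the plane}, Fund. Math. 206 (2009), 77--111.

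\bibitem{CL} M. L. Cartwright and J. E. Littlewood, {\it Some fixed point theorems}, Ann. of Math. 54 (1951), 1--37.

\bibitem{Ha} C. L. Hagopian, {\it The fixed-point property for simply connected plane continua}, Trans. Amer. Math. Soc. 348 (1996), 4525--4548.

\bibitem{Kr} J. Krasinkiewicz, {\it On internal composants of indecomposable plane continua}, Fund. Math. 84 (1974), 255--263.

\bibitem{Mac} T. Ma\'ckowiak, {\it Indecomposable continua and the fixed point property II}, Fund. Math. 118 (1983), 201--211.

\bibitem{Man} R. Ma\'nka, {\it Association and fixed points}, Fund. Math. 91 (1976), 105--121.

\bibitem{Mi} P. Minc, {\it A fixed point theorem for weakly chainable plane continua}, Trans. Amer. Math. Soc. 317 (1990), 303--312.

\bibitem{Mo} L. Mohler, {\it The fixed point property for homeomorphisms of $1$-arcwise connected continua}, Proc. Amer. Math. Soc. 52 (1975), 451--456.

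\bibitem{Na} S. B. Nadler, Jr., {\it Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem{Po} Ch. Pommerenke, {\it Boundary Behaviour of Conformal Maps}, Springer, Berlin, 1992.

\bibitem{SY} E. Shi and X. Ye, {\it Periodic points for amenable group actions on uniquely arcwise connected continua}, arXiv:1710.03411.

\bibitem{Si} K. Sieklucki, {\it On a class of plane acyclic continua with the fixed point property}, Fund. Math. 63 (1968), 257--278.

\bibitem{Yo} G. S. Young, {\it Fixed-point theorems for arcwise connected continua}, Proc. Amer. Math. Soc. 11 (1960), 880--884.

\end{thebibliography}

\end{document}
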